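\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\D{\mathcal D}
\def\W{\mathcal W}
\def\La{\Lambda}
\def\la{\lambda}
\def\eps{\varepsilon}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\wind{\operatorname{wind}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\title{The sync basin of the Kuramoto model\\ on nonlocally coupled rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wiley, Strogatz, and Girvan asked how likely a ring of $n$ identical Kuramoto oscillators, each coupled to $k$ neighbors on either side, is to synchronize from random initial phases. Using averaging and energy estimates, we answer this question for dense rings. If $k/n\to f\in(0,f_c)$, where $f_c\approx0.34$ is the stability threshold of the first twisted state, then the complement of the sync basin has volume $n^{-\alpha+o(1)}$ with $\alpha=2\pi f/\sin(2\pi f)-1$. The twisted states first acquire a positive share of the phase space when $n$ is of order $k\sqrt{\log k}$. At this scale we find the limiting volume of every basin. Beyond it, and for $n\le k(\log k)^\beta$ with $\beta<1$, the final winding number is asymptotically Gaussian. The width of the Gaussian differs from the empirical law $\sqrt{n/k}$ by a factor of order $(\log k)^{-1/4}$.
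\end{abstract}

\section{Introduction}

A basic example of a multistable network is the ring of identical phase oscillators
\be\label{KM}
\dot\theta_j=\frac{2}{2k+1}\sum_{l=j-k}^{j+k}\sin(\theta_l-\theta_j),\qquad j\in\Z_n .
\ee
Here $\theta_j\in\T=\R/2\pi\Z$ and $2k+1\le n$. The factor in front of the sum only fixes the unit of time. Among the equilibria of \eqref{KM} are the $q$-twisted states
\[
\theta_j=2\pi qj/n+\mathrm{const},\qquad -n/2<q\le n/2 .
\]
The synchronous state, $q=0$, is always stable. When $k/n$ falls below $f_c\approx0.34$, it has to compete with other stable twisted states.

Wiley, Strogatz, and Girvan \cite{WSG} posed the problem of computing the volume of the basin of synchrony and its dependence on the network, with \eqref{KM} as the test case. They found the stable twisted states in the continuum limit, where $n\to\infty$ and $k/n$ is fixed. Their simulations suggested two laws for large $n/k$: the winding number reached from uniformly random phases is Gaussian, and the width of the Gaussian grows like $\sqrt{n/k}$. They left both laws unexplained.

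Subsequent work has concentrated on $k=1$. The Gaussian law was questioned in \cite{DTJ} and supported in \cite{ZS}. Groisman, De Vita, Fern\'andez Bonder, and Zhang \cite{GDFZ} explained it by the early freezing of the winding number, and listed rings of higher density as a problem for future work. Groisman \cite{Gro} proved it for modified coupling functions that conserve the winding number. At the other extreme, all sufficiently dense networks synchronize from almost every initial state \cite{KST,LZ,OK}; for rings, \cite{OK} covers $(2k+1)/n\ge0.717$. These results rule out competing attractors, so they do not apply when $k/n<f_c$. We know of no asymptotic formula for a basin volume in that range with $k\to\infty$. This paper provides such formulas.

Our approach has parallels with the work of Kaliuzhnyi-Verbovetskyi and Medvedev \cite{KVM} on continuum limits for sparse random graphs. They replace a random coupled system by a deterministic averaged one and control the difference by Gronwall's inequality. They also use the symmetry of the coupling to show that the diffusion term is dissipative. We take analogous steps in a problem in which the randomness is in the initial data. There are two new difficulties. First, the averaged system starts at an unstable equilibrium, so the outcome is decided by the very fluctuations that averaging usually discards. We therefore need an averaging error that is small relative to these fluctuations, up to times of order $\log k$. Second, basins are defined by the limit $t\to\infty$. Dissipativity takes over where averaging stops.

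Several other ingredients have precedents. The averaged equation is the nonlocal form \cite{Laing} of the Ott--Antonsen equation \cite{OA}, and we justify it using the M\"obius structure found in \cite{WS,MMS}. Gaussian patterns on a length scale enlarged by the square root of a logarithm are known in spinodal decomposition \cite{DOPT,HLR}. Exponents given by ratios of eigenvalues occur for atypical exits of a noisy system from a repelling equilibrium \cite{BC}.

Section~\ref{s.model} derives the averaged equation formally and states the results, Theorems~\ref{t.power} and~\ref{t.gauss}. Section~\ref{s.apriori} constructs trapping regions around twisted states. Section~\ref{s.ave} justifies the averaging. The two theorems are proved in Sections~\ref{s.power} and~\ref{s.gauss}. The last section describes what remains open.

\section{The model}\label{s.model}

\subsection{The ring graph}

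Let $K=2k+1$. For $y\in\C^{\Z_n}$ put
\[
(Jy)_j=\frac1K\sum_{l=j-k}^{j+k}y_l,\qquad \langle y\rangle=\frac1n\sum_jy_j,\qquad
\|y\|=\max_j|y_j|,\qquad \|y\|_2^2=\langle|y|^2\rangle ,
\]
and $y^\perp=y-\langle y\rangle$. Products of vectors are taken entrywise. Let $e_m(j)=e^{2\pi imj/n}$ and $\hat y_m=\langle y\bar e_m\rangle$, where $m\in\Z_n$ is represented in $(-n/2,n/2]$. Then $Je_m=\la_me_m$ with $\la_0=1$ and
\be\label{eig}
\la_m=\frac{\sin(\pi mK/n)}{K\sin(\pi m/n)},\qquad |\la_m|\le\frac{n}{2K|m|}\qquad(m\ne0).
\ee
Since $\la_m\ge0$ for $|m|\le n/K$, all $\la_m$ are at least $-1/2$. We also have
\be\label{Jfacts}
\sum_m\la_m^2=\frac nK,\qquad \|Jy\|\le\sqrt{n/K}\,\|y\|_2,\qquad \|e^{tJ}y\|\le e^t\|y\|\quad(t\ge0).
\ee

We call a sequence of rings \emph{dense} if $n\to\infty$ and $k/n\to f\in(0,1/2)$. In this case
\[
\la_1\to\la:=\frac{\sin 2\pi f}{2\pi f}\in(0,1).
\]
We have $|\sin mx|<|m|\sin x$ for $0<x<\pi$ and $|m|\ge2$. Together with \eqref{eig}, this gives $\la'\in(0,\la)$ such that $\la_m\le\la'$ for all $|m|\ge2$ and all large $n$. From $e^{tJ}y=y+\int_0^tJe^{sJ}y\,ds$ and \eqref{Jfacts} we obtain, for dense rings,
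\be\label{semigroup}
\|e^{tJ}y\|\le
\begin{cases}
Ce^{\la_1t}\|y\|,&\text{if }\hat y_0=0,\\
Ce^{\la't}\|y\|,&\text{if }\hat y_0=\hat y_1=\hat y_{-1}=0 .
\end{cases}
\ee

The function $\sin x\,(2-\cos x)-x$ has derivative $2\cos x\,(1-\cos x)$. It therefore has exactly one zero in $(0,\pi)$, which we denote by $2\pi f_c$. This is the threshold $f_c\approx0.34$ of \cite{WSG}. The condition $f<f_c$ is equivalent to
\be\label{stable}
\lim(2\la_1-\la_2-1)=\la(2-\cos2\pi f)-1>0 .
\ee
In particular, it implies $\la>1/3$.

\subsection{The dynamical model}

Let $u_j=e^{i\theta_j}$, and let $Z=Ju$ be the local order parameter. Then \eqref{KM} reads $\dot\theta=2\Im(Z\bar u)$, or
\be\label{ueq}
\dot u=Z-u^2\bar Z .
\ee
The initial phases are independent and uniform on $\T$. Let $V_q=V_q(n,k)$ be the probability that the solution converges to a $q$-twisted state, that is, the normalized volume of its basin. On this event we set $Q=q$. If there is no such $q$, we set $Q=\infty$.

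Given the function $Z(t)$, define $z(t)$ by
\be\label{zeq}
\dot z=Z-z^2\bar Z,\qquad z(0)=0 .
\ee
We shall see that $z_j(t)$ is the average of $u_j(t)$ over $u_j(0)$ when the function $Z_j$ is held fixed. For large $k$ one thus expects $Z\approx Jz$. This leads to the averaged equation
\be\label{ave}
\dot y=F(y),\qquad F(y)=Jy-y^2J\bar y .
\ee
For $|y_j|\equiv1$ it coincides with \eqref{ueq}. Random initial phases correspond instead to its unstable equilibrium $y=0$, near which the $m$th Fourier mode grows at rate $\la_m$.

\subsection{The main results}

The first theorem gives the size of the sync basin of a dense ring.

\begin{thm}\label{t.power}
Let $n\to\infty$ and $k/n\to f\in(0,1/2)$, and put
\[
\alpha(f)=\frac{2\pi f}{\sin2\pi f}-1 .
\]
Then $1-V_0\le n^{-\alpha(f)+o(1)}$. If $f<f_c$, then
\[
1-V_0=n^{-\alpha(f)+o(1)}\qquad\text{and}\qquad V_1=V_{-1}=n^{-\alpha(f)+o(1)} .
\]
\end{thm}

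\begin{ex}
If each oscillator is coupled to half of the ring, then $f=1/4$, and synchronization fails with probability $n^{1-\pi/2+o(1)}$. For $f=1/20$ the exponent is only $\alpha\approx0.017$. Such a slow decay would be hard to detect in simulations.
\end{ex}

The second theorem locates the scale at which synchrony stops being typical. For $P>0$ consider the random loop
\be\label{loop}
G_P(s)=c_P\sum_{m\in\Z}e^{-\pi^2m^2/P^2}\chi_m\,e^{2\pi ims/P},\qquad s\in\R/P\Z .
\ee
Here the $\chi_m$ are independent standard complex Gaussian variables, and $c_P>0$ is chosen so that $\E|G_P(s)|^2=1$. Almost surely the loop avoids the origin (Lemma~\ref{l.loop}). Let $\W(P)$ be its winding number.

\begin{thm}\label{t.gauss}
Fix $\beta<1$. Let $k\to\infty$ and $2k+1\le n\le k(\log k)^\beta$, and put
\[
L=\frac{n}{k\sqrt{\log k}} .
\]
Then $\P(Q\ne\infty)\to1$, and the following hold.
\begin{description}
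\item[A)] If $L\to0$, then $V_0\to1$.
\item[B)] If $L\to L_0\in(0,\infty)$, then $V_q\to\P(\W(\sqrt3L_0)=q)>0$ for every $q\in\Z$.
\item[C)] If $L\to\infty$, then $Q/\sqrt L$ converges in distribution to the centered normal law with variance
\[
\sigma^2=\frac{\sqrt3\,\zeta(3/2)}{8\pi^{3/2}}\approx0.1016,
\]
where $\zeta$ is the Riemann zeta function.
\end{description}
\end{thm}

\begin{rem}
Part \textbf{C)} proves the Gaussian law of \cite{WSG} in the stated range. The width of the Gaussian is $\sigma\sqrt{n/k}\,(\log k)^{-1/4}$. Hence the second law of \cite{WSG} cannot hold with a constant independent of $k$.
\end{rem}

Below, $c$ and $C$ are positive constants that may change from line to line. They may depend on fixed parameters such as $f$ and $\beta$, but not on $n$, $k$, or the initial data.

\section{A priori estimates}\label{s.apriori}

\subsection{Dissipation}

System \eqref{KM} is the gradient flow of the energy
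\be\label{energy}
H(u)=\frac1{2nK}\sum_{j}\sum_{|l-j|\le k}|u_l-u_j|^2=\sum_m(1-\la_m)|\hat u_m|^2,
\ee
and $dH/dt=-\|\dot\theta\|_2^2\le0$. Since $\la_m\ge-1/2$, we have $1-\la_m\le2(1-\la_m^2)$. Therefore
\be\label{HZ}
H(u)\le2(1-\|Z\|_2^2).
\ee

Call a solution \emph{generic} if it converges to an equilibrium at which $Z_j\neq0$ and $u_j=Z_j/|Z_j|$ for all $j$.

\begin{lem}\label{l.generic}
Almost every initial condition gives a generic solution.
\end{lem}
\begin{proof}
Every trajectory of a real analytic gradient flow on a compact manifold converges \cite{Loj}. For a $C^1$ diffeomorphism, the points whose orbits converge to some fixed point with an eigenvalue of modulus greater than one form a null set \cite{Lee}. Apply this to the time-one map. For almost every initial condition, the symmetric Jacobian matrix of \eqref{KM} at the limit is negative semidefinite. At an equilibrium $Z_j\bar u_j$ is real, and the $j$th diagonal entry of this matrix is $2/K-2Z_j\bar u_j$. Hence $Z_j\bar u_j>0$.
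\end{proof}

The next identity is a form of the symmetrization used in \cite[Lemmas 3.3 and 6.2]{KVM}.

\begin{lem}\label{l.sym}
Let $\theta,\psi:\Z\to\R$ be lifts of two equilibria such that $\varphi=\theta-\psi$ is $n$-periodic. Then
\be\label{sym}
\sum_{j=1}^n\sum_{|l-j|\le k}\bigl[\sin(\theta_l-\theta_j)-\sin(\psi_l-\psi_j)\bigr](\varphi_l-\varphi_j)=0 .
\ee
\end{lem}
\begin{proof}
Let $a_{jl}$ be the expression in brackets. Since $a_{jl}=-a_{lj}$, the sum equals $-2\sum_j\varphi_j\sum_la_{jl}$. Each inner sum vanishes by the equilibrium equations.
\end{proof}

\subsection{Trapping regions}

If $\Re(y_{j+1}\bar y_j)>0$ for all $j$, let $\wind y=(2\pi)^{-1}\sum_j\arg(y_{j+1}\bar y_j)$, using the principal value of the argument.

\begin{lem}\label{l.trap}
There is an absolute constant $\kappa>0$ with the following property. If a generic solution satisfies $H(u(t_0))\le\kappa k/n$, then it converges to a $q$-twisted state with $q=\wind Z(t_0)$.
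\end{lem}
\begin{proof}
The energy bound persists for $t\ge t_0$. Let $I$ be an interval of $k+1$ sites, and let $u_I$ be the mean of $u$ over $I$. Any two sites of $I$ are coupled, so
\[
1-|u_I|^2=\frac1{k+1}\sum_{l\in I}|u_l-u_I|^2
=\frac1{2(k+1)^2}\sum_{l,l'\in I}|u_l-u_{l'}|^2\le2\kappa .
\]
Hence the means over two such intervals with at least $k/2$ common sites differ by at most $C\sqrt\kappa$. Covering $[j-2k,j+2k]$ by a chain of boundedly many such intervals gives
\be\label{flat}
|Z_j|\ge1-C\sqrt\kappa,\qquad |Z_l-Z_j|\le C\sqrt\kappa\quad\text{for }|l-j|\le k .
\ee
For small $\kappa$, the integer $\wind Z(t)$ is thus defined and continuous on $[t_0,\infty]$, so it equals $q$ throughout.

At the limit $u=Z/|Z|$. By \eqref{flat}, it has a lift $\theta$ with $\theta_{j+n}=\theta_j+2\pi q$ and $|\theta_l-\theta_j|\le1$ for $|l-j|\le k$. Averaging $\theta_{j+k}-\theta_j$ over $j$ shows that $\psi_j=2\pi qj/n$ obeys the same bound. The sine is strictly increasing on $[-1,1]$. So every term of \eqref{sym} is nonnegative, and vanishes only if $\varphi_l=\varphi_j$. Thus $\theta-\psi$ is constant.
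\end{proof}

On a dense ring the energy of the $1$-twisted state need not be small, so we need a second trapping region. Nonlinear stability of twisted states in the continuum limit was studied in \cite{MW}. The version below is uniform in $n$ and allows a small fraction of the phases to be arbitrary.

\begin{lem}\label{l.twist}
Consider dense rings with $f<f_c$. There is $\eta>0$ such that, for large $n$, every generic solution with $|\hat u_1(t_0)|\ge1-\eta$ for some $t_0$ converges to a $1$-twisted state.
\end{lem}
\begin{proof}
Put $\nu_m=\la_1-(\la_{m+1}+\la_{m-1})/2$. There is $\nu\in(0,1)$ such that $\nu_m\ge\nu$ for all $m\ne0$ and large $n$. For $m=\pm1$ this is \eqref{stable}, and for the other $m$ we have $\nu_m\ge(\la_1-\la')/2$.

Let $d^2=1-|\hat u_1|^2$. Rotate $u$ so that $\hat u_1\ge0$, and put $v=u\bar e_1$. Then $\sum_{m\neq0}|\hat v_m|^2=d^2$. Since $\la_{m+1}-\la_{m-1}$ is odd in $m$,
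\begin{align*}
H-(1-\la_1)&=\sum_{m\ne0}(\la_1-\la_{m+1})|\hat v_m|^2\\
&=\sum_{m\ne0}\nu_m|\hat v_m|^2-\frac14\sum_{m\ne0}(\la_{m+1}-\la_{m-1})\bigl(|\hat v_m|^2-|\hat v_{-m}|^2\bigr).
\end{align*}
For $m\ne0$, the number $\hat v_m+\overline{\hat v_{-m}}$ is a Fourier coefficient of the nonpositive vector $2(\Re v-1)$. Therefore
\[
\bigl||\hat v_m|-|\hat v_{-m}|\bigr|\le2\langle1-\Re v\rangle=2(1-\hat u_1)\le2d^2 .
\]
The Cauchy--Schwarz inequality and \eqref{Jfacts} now give
\[
\nu d^2-Cd^3\le H-(1-\la_1)\le2d^2 .
\]
The energy does not increase and $d(t)$ is continuous. So for small $\eta$ we have $d(t)\le C\sqrt\eta$ for all $t\ge t_0$.

At the limit, after a rotation, $\|u-e_1\|_2\le C\sqrt\eta$. By \eqref{Jfacts}, $\|Z-\la_1e_1\|\le C\sqrt\eta$. Since $u=Z/|Z|$, there is a lift $\theta=\psi+\varphi$ with $\psi_j=2\pi j/n$ and with periodic $\varphi$ satisfying $\|\varphi\|\le C\sqrt\eta$. By \eqref{sym} and the mean value theorem,
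\begin{align*}
0&\ge\frac1{2nK}\sum_j\sum_{|l-j|\le k}\bigl(\cos(\psi_l-\psi_j)-2\|\varphi\|\bigr)(\varphi_l-\varphi_j)^2\\
&\ge\sum_{m\ne0}(\nu_m-4\|\varphi\|)|\hat\varphi_m|^2 .
\end{align*}
For small $\eta$ this forces $\varphi$ to be constant.
\end{proof}

\section{Averaging}\label{s.ave}

From now on $k$ is sufficiently large, and
\[
\La=\log k,\qquad K\le n\le k\La,\qquad \eps=k^{-1/2}\La^2,\qquad A(t)=\int_0^t\|Z(s)\|\,ds .
\]

\subsection{The initial data}

Let $\Omega_p$ be the set of $\theta\in\T^n$ such that
\be\label{regular}
\Bigl|\sum_{j\in I}\phi(\theta_j)\Bigr|\le p\,\La\sqrt{|I|}\,\max|\phi'|
\ee
for every interval $I\subset\Z_n$ and every $C^1$ function $\phi:\T\to\C$ with mean zero.

By the Dvoretzky--Kiefer--Wolfowitz inequality \cite{Mas}, the empirical distribution function of $(\theta_j)_{j\in I}$ is uniformly within $\La/\sqrt{|I|}$ of its mean, except with probability at most $2e^{-2\La^2}$. Integration by parts then gives \eqref{regular} with $p=2\pi$. Hence
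\be\label{DKW}
\P(\theta\notin\Omega_7)\le2n^2e^{-2\La^2},
\ee
which is smaller than any fixed power of $1/n$.

We call the elements of $\Omega_9$, and the solutions starting from them, \emph{regular}. For regular data
\be\label{Z0}
\|Z(0)\|\le9\eps/\La .
\ee
Summation by parts gives, for every vector $y$ and interval $I$,
\be\label{abel}
\Bigl|\sum_{l\in I}u_l(0)^2y_l\Bigr|\le C\La\sqrt{|I|}\Bigl(\|y\|+\sum_{l\in I}|y_{l+1}-y_l|\Bigr).
\ee

We also need a Gaussian approximation of $\xi_m=\sqrt n\,\hat u_m(0)$. We use Yurinskii's coupling \cite[\S10.4]{Pol}. It states that a sum of independent centered vectors $X_j\in\R^d$ can be coupled with a centered Gaussian vector of the same covariance so that their distance exceeds $3\delta$ with probability at most $CB(1+|\log B|/d)$, where $B=d\delta^{-3}\sum_j\E|X_j|^3$.

Apply this to $(\xi_m)_{|m|\le\La}$ with $3\delta=n^{-1/10}$. We have $\E\xi_m\bar\xi_{m'}=\mathbf 1_{m=m'}$, $\E\xi_m\xi_{m'}=0$, and $B\le C\La^{5/2}n^{-1/5}$. So the variables in \eqref{loop} can be chosen to satisfy
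\be\label{couple}
\P\Bigl(\max_{|m|\le\La}|\xi_m-\chi_m|>n^{-1/10}\Bigr)\le n^{-1/6}.
\ee

\subsection{The averaging estimate}

The error in the following theorem is small compared with both the initial fluctuations and the motion accumulated since time zero.

\begin{thm}\label{t.ave}
Consider a regular solution. If $t\le\La^2$ and $A(t)\le\sqrt\La$, then
\be\label{key}
\|Z(t)-Z(0)-Jz(t)\|\le k^{-1/5}\bigl(k^{-1/2}+A(t)\bigr).
\ee
In particular, at such times
\be\label{crude}
\|Z-Jz\|\le k^{-1/6}\qquad\text{and}\qquad\|\dot z-F(z)\|\le k^{-1/6}.
\ee
\end{thm}

The proof uses the following properties of a single forced oscillator.

\begin{lem}\label{l.mobius}
For a continuous function $h:[0,t]\to\C$, let $M^h$ be the time-$t$ map of $\dot w=h-w^2\bar h$, and let $A_h=\int_0^t|h|$. Then $M^h$ preserves the closed unit disk, and its mean over the unit circle is $M^h(0)$. For $|w|\le1$,
\[
|M^h(w)-w|\le2A_h,\qquad |(M^h)'(w)-1|\le2A_he^{2A_h},
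\]
\[
|M^h(w)-M^{\tilde h}(w)|\le2e^{2A_h}\int_0^t|h-\tilde h| .
\]
\end{lem}
\begin{proof}
Invariance follows from $\frac d{dt}(1-|w|^2)=-2(1-|w|^2)\Re(\bar wh)$. The equation is holomorphic in $w$, so $M^h$ is holomorphic and has the mean value property. The first two bounds follow from $|\dot w|\le2|h|$ and $(M^h)'=\exp(-2\int_0^tw\bar h)$. The third is Gronwall's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.ave}]
Write $A=A(t)$. Divide the window $[j-k,j+k]$ into intervals with lengths between $\sqrt k$ and $3\sqrt k$. Let $I$ be one of them, and fix $l'\in I$.

For $l\in I$, the number $K(Z_l-Z_{l'})$ is the difference of the sums of $u$ over two intervals of length $|l-l'|$. By \eqref{regular} and $\|u(s)-u(0)\|\le2A$,
\[
|Z_l(s)-Z_{l'}(s)|\le\delta:=C(k^{-3/4}\La+k^{-1/2}A),\qquad s\le t .
\]
Let $M=M^h$ with $h=Z_{l'}$. By Lemma~\ref{l.mobius},
\[
|u_l(t)-M(u_l(0))|+|z_l(t)-M(0)|\le4t\delta e^{2A},\qquad l\in I .
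\]
The function $\phi(\vartheta)=M(e^{i\vartheta})-e^{i\vartheta}-M(0)$ has mean zero, and $|\phi'|\le2Ae^{2A}$. It depends on the initial data, but \eqref{regular} holds for all test functions simultaneously. Hence
\begin{align*}
\frac1{|I|}\Bigl|\sum_{l\in I}\bigl(u_l(t)-u_l(0)-z_l(t)\bigr)\Bigr|
&\le Ce^{2A}\bigl(t\delta+A\La k^{-1/4}\bigr)\\
&\le Ce^{2\sqrt\La}\La^3k^{-1/4}(k^{-1/2}+A).
\end{align*}
Averaging over the intervals gives \eqref{key}. Estimates \eqref{crude} follow from \eqref{key}, \eqref{Z0}, and $\|\dot z-F(z)\|\le2\|Z-Jz\|$.
\end{proof}

\subsection{The two stages of the evolution}

While $z$ is small, it obeys a linear equation up to a small relative error.

\begin{lem}\label{l.linear}
Fix $\mu>0$. Let $T\le\La^2$, and let $N:[0,T]\to[\eps,1]$ be continuous with $e^{-\mu t}N(t)$ nondecreasing. If a regular solution satisfies $\|z\|\le N$ on $[0,T]$, then on this interval $\|Z\|+A\le CN$ and
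\be\label{linear}
\dot z=Jz+Z(0)+R,\qquad \|R\|\le C(k^{-1/5}+N^2)N .
\ee
\end{lem}
\begin{proof}
As long as $A\le4N/\mu$, estimates \eqref{Z0} and \eqref{key} give $\|Z\|\le3N$, and hence $A\le3N/\mu$. By continuity, these bounds hold on all of $[0,T]$. Now apply \eqref{key} to $R=(Z-Z(0)-Jz)-z^2\bar Z$.
\end{proof}

By variation of constants, \eqref{linear} gives
\be\label{duhamel}
z(t)=\int_0^te^{sJ}Z(0)\,ds+\int_0^te^{(t-s)J}R(s)\,ds .
\ee
The first term equals $(e^{tJ}-\mathrm{Id})u(0)$.

The next lemma treats the nonlinear stage. Once $z$ has a slowly varying direction and is not too small, the attractor is determined.

\begin{lem}\label{l.nonlinear}
Consider a regular generic solution and a time $t_1\le\La^{3/2}$ with $A(t_1)\le1$. Suppose there are unit complex numbers $\omega_j$ and numbers $\delta_j\in[1/\La,1/10]$ such that $\sum_j\delta_j^2\le\kappa k/4$ and
\[
|z_l(t_1)|\ge\La^{-10},\qquad|\arg(z_l(t_1)\bar\omega_j)|\le\delta_j
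\]
whenever $\operatorname{dist}(l,j)\le k(\log\La)^2$. Then $Q=\wind\omega$.
\end{lem}
\begin{proof}
Let $S=25\log\La$ and $t_2=t_1+S$. Since $A(t_2)\le1+S$, estimates \eqref{crude} hold up to time $t_2$.

Fix $j$ and rotate so that $\omega_j=1$. Let $y$ solve \eqref{ave} with $y_l(t_1)=z_l(t_1)$ for $\operatorname{dist}(l,j)\le k(\log\La)^2$, and $y_l(t_1)=z_j(t_1)$ for the other $l$. Writing $y_l=\rho_le^{i\vartheta_l}$, we have
\[
\dot\vartheta_l=\frac{\rho_l^{-1}+\rho_l}K\sum_{|l'-l|\le k}\rho_{l'}\sin(\vartheta_{l'}-\vartheta_l),\qquad
\dot\rho_l=\frac{1-\rho_l^2}K\sum_{|l'-l|\le k}\rho_{l'}\cos(\vartheta_{l'}-\vartheta_l).
\]
By the maximum principle, the bounds $|\vartheta_l|\le\delta_j$ persist, and $\rho=\min_l\rho_l$ satisfies $\dot\rho\ge\rho(1-\rho^2)/2$ almost everywhere. Thus $\rho(t_2)^{-2}-1\le\La^{20}e^{-S}=\La^{-5}$, and
\be\label{Jy}
\Re(Jy(t_2))_j\ge1-\delta_j^2/2-\La^{-5}.
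\ee

We now compare $z$ with $y$. All their entries lie in the unit disk, so
\[
|F(z)-F(y)|\le2J|z-y|+2|z-y|
\]
entrywise. Let $\Delta(t)=\max_le^{-\operatorname{dist}(l,j)/k}|z_l(t)-y_l(t)|$. Since $2e+2<8$,
\[
\Delta(t)\le2e^{-(\log\La)^2}+\int_{t_1}^t(8\Delta+k^{-1/6})\,ds .
\]
Gronwall's inequality gives $\Delta(t_2)=o(\La^{-5})$. Combine this with \eqref{crude} and \eqref{Jy}, and undo the rotation. We obtain
\[
\Re(Z_j(t_2)\bar\omega_j)\ge1-\delta_j^2\qquad\text{for all }j .
\]
By \eqref{HZ}, $H(u(t_2))\le4n^{-1}\sum_j\delta_j^2\le\kappa k/n$. The angle between $\omega_j$ and $\omega_{j+1}$ is at most $1/5$, and so is the angle between $\omega_j$ and $Z_j(t_2)$. Hence $\wind Z(t_2)=\wind\omega$, and Lemma~\ref{l.trap} applies.
\end{proof}

\section{The power law}\label{s.power}

In this section the rings are dense, and we prove Theorem~\ref{t.power}. The constant mode of $z$ grows fastest. Synchronization can fail only if this mode is so small initially that the modes $\pm1$ saturate first. The required smallness can be far below the error in \eqref{key}. We therefore measure it by varying the initial data of the exact system.

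\subsection{A family of perturbations}

Let $r=n^{-1/2}/\La$ and $\D=\{b\in\C:|b|\le r\}$. For $b\in\D$ define a diffeomorphism of $\T^n$ by
\[
(\Phi_b\theta)_j=\theta_j+2\Im(be^{-i\theta_j}).
\]
Both $\Phi_b$ and its inverse move each phase by at most $2r$. Hence $\Omega_7\subset\Phi_b\Omega_8\subset\Omega_9$. The logarithm of the Jacobian determinant of $\Phi_b$ is
\[
-2\Re\Bigl(b\sum_je^{-i\theta_j}\Bigr)+O(nr^2),
\]
which is bounded on $\Omega_8$. For a measurable set $B\subset\T^n$, let $p_B(\theta)$ be the fraction of the area of $\D$ on which $\Phi_b\theta\in B$. Changing variables and integrating over $b$, we get
\be\label{fubini}
c\,\P(B\cap\Omega_7)\le\E[p_B\mathbf 1_{\Omega_8}]\le C\,\P(B).
\ee

We mark the solution starting at $\Phi_b\theta$ by a superscript $b$. An initial condition is called \emph{$T$-slow} if $\|Z\|+A\le\La^{-3}$ on $[0,T]$.

\begin{lem}\label{l.expand}
Let $\theta\in\Omega_8$, $b_0,b\in\D$, and $T\le\La^{3/2}$. Suppose that $\Phi_{b_0}\theta$ is $T$-slow. If $t\le T$ and $e^t|b-b_0|\le\La^{-2}/4$, then
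\be\label{expand}
\|Z^b(t)-Z^{b_0}(t)-e^t(b-b_0)\|\le\tfrac12e^t|b-b_0| .
\ee
\end{lem}
\begin{proof}
First consider any parameter value in $\D$ for which
\be\label{small}
\|Z\|+A\le\La^{-2}\quad\text{on }[0,t].
\ee
Let $w$ be the derivative of $u$ with respect to the parameter in a direction $b'$, $|b'|=1$, and let $Y=Jw$. With $v=e^{i\theta}$ we have $w(0)=b'-v^2\bar b'+O(r)$. Thus $\|Y(0)-b'\|\le C\eps$. Moreover, $\|w(0)\|\le2$ and
\be\label{var}
\dot w=Y-u^2\bar Y-2uw\bar Z .
\ee
Since $|Y_{l+1}-Y_l|\le2\|w\|/K$, inequality \eqref{abel} gives $\|J(u(0)^2\bar Y)\|\le C\eps\|w\|$. Also $\|u^2-u(0)^2\|\le4A$. Applying $J$ to \eqref{var} and using \eqref{small}, we find
\[
\|\dot Y-JY\|\le C\La^{-2}\|w\| .
\]
As long as $\|Y(s)\|\le2e^s$, equation \eqref{var} and Gronwall's inequality give $\|w(s)\|\le5e^s$. By \eqref{Jfacts}, it follows that
\be\label{Yest}
\|Y(s)-e^sb'\|\le Ce^s(\eps+s\La^{-2})\le\tfrac12e^s .
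\ee
By continuity, \eqref{Yest} holds on all of $[0,t]$.

Now move the parameter along the segment from $b_0$ to $b$. As long as \eqref{small} holds, integrating \eqref{Yest} along the segment gives
\[
\|Z\|+A\le\La^{-3}+3e^t|b-b_0|<\La^{-2}\quad\text{on }[0,t].
\]
So \eqref{small} holds on the whole segment. Integrating \eqref{Yest} with $s=t$ over the segment yields \eqref{expand}.
\end{proof}

\begin{lem}\label{l.slow}
For $T\le\La^{3/2}$, the set $B$ of $T$-slow initial conditions satisfies $\P(B\cap\Omega_7)\le Cn\La^2e^{-2T}$.
\end{lem}
\begin{proof}
Let $\theta\in\Omega_8$, $\Phi_{b_0}\theta\in B$, and $|b-b_0|>e^{-T}$. Choose $t\in(0,T)$ with $e^t|b-b_0|=\La^{-2}/4$. By \eqref{expand},
\[
\|Z^b(t)\|\ge\La^{-2}/8-\La^{-3}>\La^{-3},
\]
so $\Phi_b\theta\notin B$. Hence $p_B(\theta)\le e^{-2T}/r^2$, and \eqref{fubini} applies.
\end{proof}

\subsection{The upper bound}

Fix $\mu\in(\la,1)$. Let $a=\La^{-4}$, and define $T$ by $\eps e^{\mu T}=a$. We claim that every regular generic solution that is not $T$-slow synchronizes.

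Let
\[
N(t)=\max_{0\le s\le t}e^{\mu(t-s)}\max\{\eps,\|z(s)\|\},
\]
and let $\tau\le T$ be the first time at which $N=a$. Lemma~\ref{l.linear} applies on $[0,\tau]$. If $\tau=T$, it shows that the solution is $T$-slow. So assume $\tau<T$.

By \eqref{Z0} and \eqref{linear}, $\|\dot z-Jz\|\le CN/\La$ on $[0,\tau]$. Then \eqref{semigroup} gives
\be\label{perp}
\|z(t)^\perp\|\le\frac C\La\int_0^te^{(\la_1-\mu)(t-s)}N(t)\,ds\le\frac{CN(t)}\La,\qquad t\le\tau .
\ee
Since $\eps e^{\mu\tau}<a$, there is $s\le\tau$ with $\|z(s)\|=e^{-\mu(\tau-s)}a$. It follows that $N(s)=\|z(s)\|$ and $N(t)=e^{\mu(t-s)}N(s)$ on $[s,\tau]$. By \eqref{perp}, $|\langle z(s)\rangle|\ge(1-C/\La)N(s)$. Solving the equation for the mean, we obtain
\[
|\langle z(\tau)\rangle|\ge e^{\tau-s}\Bigl(|\langle z(s)\rangle|-\frac{CN(s)}\La\int_s^\tau e^{(\mu-1)(t-s)}dt\Bigr)\ge\frac a2 .
\]
Together with \eqref{perp}, this verifies the hypotheses of Lemma~\ref{l.nonlinear} at $t_1=\tau$, with constant $\omega_j$ and $\delta_j=C/\La$. Thus $Q=0$, which proves the claim.

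By the claim, \eqref{DKW}, and Lemmas~\ref{l.generic} and~\ref{l.slow},
\[
1-V_0\le Cn\La^2e^{-2T}+2n^2e^{-2\La^2}=n^{1-1/\mu+o(1)} .
\]
Letting $\mu\downarrow\la$ gives the upper bound in Theorem~\ref{t.power}, because $\alpha(f)=1/\la-1$.

\subsection{The lower bound}

Let $f<f_c$. The symmetry $\theta\mapsto-\theta$ gives $V_1=V_{-1}\le1-V_0$. It remains to show that $V_1\ge n^{-\alpha(f)-o(1)}$.

Fix $0<\gamma\le\min\{1/100,(\la-\la')/7\}$, and now put
\[
a=n^{-\gamma},\qquad N(t)=\eps e^{\la_1t},\qquad g(t)=\La a^2N(t).
\]
Define $T$ by $N(T)=a$. Then $\frac13\log n\le T\le C\La$. For $v=e^{i\theta}$ consider the event
\[
\mathcal G=\bigl\{\theta\in\Omega_8:\ \sqrt n\,|\hat v_0|\le a^2,\ \sqrt n\,|\hat v_{-1}|\le a^2,\ 1\le\sqrt n\,|\hat v_1|\le2\bigr\}.
\]
By \eqref{DKW} and \eqref{couple}, $\P(\mathcal G)\ge ca^8$.

Fix $\theta\in\mathcal G$, and let $\D'=\{|b|\le2g(0)\}$. Since $g(0)=o(r)$, this disk lies well inside $\D$. We have $u^b(0)=v+b-v^2\bar b+O(|b|^2)$. So by \eqref{abel},
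\be\label{modes}
\hat u^b_m(0)=\hat v_m+b\,\mathbf 1_{m=0}+O(\eps|b|),\qquad m=0,\pm1 .
\ee

\begin{enumerate}
\item \emph{Suppressing the constant mode.}
For $b\in\D'$ put $p^b(t)=\langle z^b(t)\rangle+\hat u_0^b(0)$. As long as $t\le T$ and $\|z^b\|\le N$, Lemma~\ref{l.linear} gives $\|R\|\le Ca^2N$. Then \eqref{duhamel}, \eqref{semigroup}, and \eqref{Z0} yield
\be\label{peq}
|\dot p^b-p^b|\le Ca^2N,\qquad \|(z^b)^\perp\|\le CN/\La+C\La a^2N .
\ee
If also $|p^b|\le g$, these bounds imply $\|z^b\|\le N/2$. By continuity, $\|z^b\|\le N$ and \eqref{peq} hold up to the first time $\tau(b)\in[0,T]$ at which $|p^b|\ge g$. If there is no such time, they hold up to $T$.

We claim that there is no such time for some $b_0\in\D'$. This is Wa\.zewski's retract argument. Suppose that $\tau(b)$ exists for every $b\in\D'$. If $|p^b|=g$ at time $\tau(b)$, then at that time
\[
\frac d{dt}(|p^b|-g)\ge(1-\la_1)g-Ca^2N>0 .
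\]
Hence $\tau$ is continuous, and $b\mapsto p^b(\tau(b))$ is a continuous map from $\D'$ to $\C\setminus\{0\}$. On the boundary of $\D'$, \eqref{modes} gives $|p^b(0)-b|<|b|/2$. So $\tau=0$ there, and the boundary values wind once around the origin. This contradiction proves the claim.

\item \emph{The state at time $T$.}
For $b=b_0$ we have $|\langle z(T)\rangle|\le C\La a^3$. The second term of \eqref{duhamel} contributes at most $C\La a^3$ to $z(T)^\perp$. In the first term, the mode $-1$ contributes at most $Ca^3$ by \eqref{modes}. By \eqref{semigroup}, the modes $|m|\ge2$ contribute at most
\[
C\eps e^{\la'T}=Cae^{-(\la_1-\la')T}\le Ca^3 .
\]
Let $c_1=(e^{\la_1T}-1)\hat u_1^{b_0}(0)$, so that $|c_1|$ is of order $a\La^{-2}$. We have shown that, for $b=b_0$,
\be\label{atT}
\|z^b(T)-c_1e_1\|\le C\La a^3,\qquad A^b(T)\le1 .
\ee
By Lemma~\ref{l.linear}, $\Phi_{b_0}\theta$ is $T$-slow. If $|b-b_0|\le a^3e^{-T}$, then $b\in\D$, and Lemma~\ref{l.expand} gives $\int_0^T\|Z^b-Z^{b_0}\|\le2a^3$. By Lemma~\ref{l.mobius}, \eqref{atT} holds for all these $b$.

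\item \emph{Saturation.}
Fix such a $b$. The averaged equation has the exact solution
\[
y(t)=\rho(t)\frac{c_1}{|c_1|}e_1,\qquad\dot\rho=\la_1\rho(1-\rho^2),\qquad\rho(T)=|c_1| .
\]
The quantity $\rho^{-2}-1$ decays at rate $2\la_1$. Let $T'$ be the time at which it equals $1/\La$. Then $T'\le C\La$, and
\[
e^{T'-T}\le\La^Ca^{-1/\la_1},\qquad\int_T^{T'}\rho\,dt=\int_{\rho(T)}^{\rho(T')}\frac{d\rho}{\la_1(1-\rho^2)}\le C\log\La .
\]
Put $d(t)=\|z^b(t)-y(t)\|$. As long as $t\le T'$, $d\le1/\La$, and $A^b\le\sqrt\La$, estimates \eqref{crude} give $A^b\le C\log\La$ and
\[
d(t)\le d(T)+\int_T^t\bigl[(1+3(\rho+1/\La)^2)\,d+k^{-1/6}\bigr]ds .
\]
By Gronwall's inequality and \eqref{atT},
\[
d\le\La^Ca^{3-1/\la_1}=n^{-\gamma(3-1/\la)+o(1)} .
\]
Since $\la>1/3$, this is $o(1/\La)$. The bounds therefore persist up to $T'$. By \eqref{crude}, $\|Z^b(T')-\la_1y(T')\|\to0$. As $\hat Z_1=\la_1\hat u_1$, we get $|\hat u^b_1(T')|\to1$, uniformly in $\theta$ and $b$.

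\item \emph{The volume.}
Let $B$ be the union of the basin of the $1$-twisted state and the null set of nongeneric initial conditions. By Lemma~\ref{l.twist}, $\Phi_b\theta\in B$ whenever $|b-b_0|\le a^3e^{-T}$. Hence, by \eqref{fubini},
\[
V_1\ge c\,\P(\mathcal G)\,a^6e^{-2T}r^{-2}\ge n^{1-1/\la-14\gamma-o(1)} .
\]
\end{enumerate}
Letting $\gamma\downarrow0$ completes the proof of Theorem~\ref{t.power}. \qed

\section{The Gaussian limit}\label{s.gauss}

To prove Theorem~\ref{t.gauss}, we first study the loop \eqref{loop}. We then show that it describes $z$ at the end of the linear stage. In this section, ``with high probability'' means with probability tending to one.

\subsection{The random loop}

Note that $c_P^{-2}=\sum_me^{-2\pi^2m^2/P^2}$ is at least $1$ and is of order $1+P$.

\begin{lem}\label{l.loop}
For $P>0$, $p\ge1$, and $0<\varrho\le1\le M$,
\begin{align*}
\P(\max|G_P'|>M)&\le C_p(1+P)M^{-p},\\
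\P(\min|G_P|<\varrho,\ \max|G_P'|\le M)&\le4\varrho M(1+P).
\end{align*}
In particular, $G_P$ almost surely has no zeros.
\end{lem}
\begin{proof}
The stationary Gaussian processes $G_P'$ and $G_P''$ have variances bounded uniformly in $P$. On a unit interval, $\max|G_P'|\le\int(|G_P'|+|G_P''|)$. So this maximum has bounded $p$th moment, and the first estimate follows by a union bound.

On the event in the second estimate, $|G_P|\le2\varrho$ on at least a fraction $\varrho/(M(1+P))$ of the circle. The expected value of this fraction is at most $4\varrho^2$. Markov's inequality finishes the proof.
\end{proof}

We use the following special case of the results of Buckley and Feldheim \cite{BF}. Let $X$ be the stationary, circularly symmetric complex Gaussian process on $\R$ with covariance $e^{-s^2/2}$. Then the increment of $\arg X$ over $[0,T]$ has mean zero and variance
\[
-\frac12\int_{-T}^T(T-|s|)\log(1-e^{-s^2})\,ds,
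\]
and it is asymptotically normal as $T\to\infty$. Expanding the logarithm shows that this variance is asymptotic to $\frac12\sqrt\pi\,\zeta(3/2)\,T$.

\begin{lem}\label{l.clt}
As $P\to\infty$, $\W(P)/\sqrt P$ converges in distribution to the centered normal law with variance $\zeta(3/2)/(8\pi^{3/2})$.
\end{lem}
\begin{proof}
Let $\Gamma(s)=(2/\pi)^{1/4}e^{-s^2}$, and let $dB$ be complex white noise. Put
\[
X(s)=\int_\R\Gamma(s-x)\,dB(x),\qquad\tilde G(s)=\int_0^P\sum_{j\in\Z}\Gamma(s-x+jP)\,dB(x).
\]
Then $X$ has covariance $e^{-s^2/2}$. By Poisson summation, $\tilde G$ has the law of a positive multiple of $G_P$.

On $I=[\log P,P-\log P]$, the process $X-\tilde G$ and its derivative have variances $O(e^{-(\log P)^2})$. So $\max_I|X-\tilde G|\le P^{-4}$ with high probability. The proof of Lemma~\ref{l.loop}, with $M=P$, gives $\min_I|X|\ge P^{-3}$ with high probability. When both bounds hold, the increments of $\arg X$ and $\arg\tilde G$ over $I$ differ by at most $\pi$.

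The variables $G_P(s)$ and $G_P'(s)$ are independent, so $\E|G_P'/G_P|\le C$. Hence the increment of $\arg\tilde G$ over the rest of the circle has expected modulus $O(\log P)$. Dividing by $2\pi\sqrt P$ and applying the result of \cite{BF} proves the lemma.
\end{proof}

\subsection{Approximation}

Let
\[
t_1=\tfrac12\La-6\log\La,\qquad P=\frac{\sqrt6\,n}{K\sqrt{t_1}}=\sqrt3\,L\,(1+o(1)).
\]

\begin{lem}\label{l.approx}
Under the assumptions of Theorem~\ref{t.gauss} and the coupling \eqref{couple}, $Q=\W(P)$ with high probability.
\end{lem}
\begin{proof}
We may assume that $\beta\ge1/2$, so that $1+P\le C\La^{\beta-1/2}$. We may also assume that the solution is regular and generic.
\begin{enumerate}
\item \emph{Linearization.}
Take $N(t)=\eps e^t$, so that $N(t_1)=\La^{-4}$. As long as $t\le t_1$ and $\|z\|\le N$, the two terms of \eqref{duhamel} are bounded by $CN/\La$ and $C(tk^{-1/5}+N^2)N$. Therefore $\|z\|\le N$ on $[0,t_1]$, $A(t_1)\le1$, and
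\be\label{zlin}
z(t_1)=n^{-1/2}\sum_m(e^{t_1\la_m}-1)\xi_me_m+O(\La^{-12}).
\ee

\item \emph{Comparison with the loop.}
Let $h=e^{t_1}n^{-1/2}/c_P\ge\La^{-7}$ and $s_j=jP/n$. We claim that, with high probability,
\be\label{close}
\max_j|h^{-1}z_j(t_1)-G_P(s_j)|\le\La^{-1/2}.
\ee
After division by $h$, the error in \eqref{zlin} is $O(\La^{-5})$, and the coefficient of $\xi_me_m$ is $c_Pe^{-t_1}(e^{t_1\la_m}-1)$.

For $|m|>n/K$ we have $|e^{t_1\la_m}-1|\le t_1|\la_m|e^{t_1/2}$. By \eqref{eig}, the moduli of these coefficients sum to $O(k^{-1/5})$. The same bound holds for the coefficients of \eqref{loop} with $|m|>n/K$.

For $|m|\le n/K$ put $x=\pi mK/n$, so that $|x|\le\pi$ and $t_1x^2/6=\pi^2m^2/P^2$. From $\la_m=K^{-1}\sum_{|l|\le k}\cos(2xl/K)$ we get
\[
1-\la_m\ge cx^2,\qquad 1-\la_m=x^2/6+O(x^4+k^{-2}x^2).
\]
Consequently,
\[
\bigl|e^{-t_1}(e^{t_1\la_m}-1)-e^{-\pi^2m^2/P^2}\bigr|\le C\La^{-1}e^{-cm^2/P^2}+e^{-t_1}.
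\]
After multiplication by $c_P$, these differences sum to at most $C(1+P)^{1/2}/\La\le C\La^{-3/4}$. Since $\E|\xi_m|\le1$ and $\E|\chi_m|\le1$, Markov's inequality and \eqref{couple} give \eqref{close}.

\item \emph{The direction of $z$ varies slowly.}
Let $\eta=(1-\beta)/10$ and $\varrho=\La^{-2\eta}/(1+P)$. With high probability,
\be\label{three}
\max|G_P'|\le\La^\eta,\qquad\min|G_P|\ge\varrho,\qquad\frac1n\sum_j|G_P(s_j)|^{-2}\le\La^\eta .
\ee
The first two bounds follow from Lemma~\ref{l.loop}. The third follows from the second and Markov's inequality, because
\[
\E\bigl[|G_P(s)|^{-2};\,|G_P(s)|\ge\varrho\bigr]\le C\log\La .
\]

If $\operatorname{dist}(l,j)\le k(\log\La)^2$, then $s_l$ is within $C(\log\La)^2\La^{-1/2}$ of $s_j$. By \eqref{close} and \eqref{three},
\[
|h^{-1}z_l(t_1)-G_P(s_j)|\le\La^{2\eta-1/2}.
\]
Set
\[
\omega_j=\frac{G_P(s_j)}{|G_P(s_j)|},\qquad\delta_j=\frac{2\La^{2\eta-1/2}}{|G_P(s_j)|}+\frac1\La .
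\]
Then
\[
\max_j\delta_j\le C\La^{4\eta+\beta-1}\to0,\qquad \sum_j\delta_j^2\le Cn\La^{5\eta-1}=o(k),
\]
and $|z_l(t_1)|\ge h\varrho/2\ge\La^{-10}$. So Lemma~\ref{l.nonlinear} applies and gives $Q=\wind\omega$.

Finally, between $s_j$ and $s_{j+1}$ the loop moves by at most $\La^\eta P/n=o(\varrho)$. Hence $\wind\omega=\W(P)$. \qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.gauss}]
By Lemma~\ref{l.approx}, we may replace $Q$ by $\W(P)$. If the modulus of the term $m=q$ in \eqref{loop} exceeds the sum of the moduli of all other terms, then $\W(P)=q$. For $q=0$, the probability of this event tends to one as $P\to0$. This proves \textbf{A)}.

For fixed $P$, the same event has positive probability for every $q$. If $P\to P_0\in(0,\infty)$, then almost surely $G_P(Ps)$ converges uniformly to $G_{P_0}(P_0s)$, which has no zeros. Hence $\W(P)\to\W(P_0)$, which proves \textbf{B)}. Part \textbf{C)} follows from Lemma~\ref{l.clt} and $P/L\to\sqrt3$.
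\end{proof}

\section{Discussion}

In the regimes studied here, the basin volumes are governed by the instability of the incoherent state. For instance, $\alpha(f)$ involves only the ratio of the two largest distinct eigenvalues of $J$. We close with two questions that the proofs do not settle.

\subsection{Higher twists on dense rings}

For the mode $q$ to saturate first, all modes with $|m|<|q|$ must be suppressed. This suggests that every linearly stable twisted state of a dense ring has
\[
V_q=n^{-\alpha_q+o(1)},\qquad\alpha_q=\lim\sum_{|m|<|q|}\Bigl(\frac{\la_m}{\la_q}-1\Bigr),
\]
in analogy with \cite{BC}. Theorem~\ref{t.power} proves this for $|q|\le1$. For $|q|\ge2$ it is only a conjecture. A proof of the upper bound would have to exclude the creation of additional twists during the nonlinear stage.

\subsection{Longer rings}

Theorem~\ref{t.gauss} covers neither fixed $k$ nor $n$ of order $k\log k$ or larger. At the scale $k\log k$, the Gaussian loop starts to pass so close to the origin that its direction turns by an angle of order one within a single coupling range. Lemma~\ref{l.nonlinear} does not apply at such places. They are rare on the scale of the correlation length, so we expect part \textbf{C)}, with the same $\sigma$, to hold whenever $k\to\infty$ and $L\to\infty$. Proving this would require estimates on the lifetime of the resulting defects.

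\begin{thebibliography}{99}

\bibitem{BC} Y.~Bakhtin and H.-B.~Chen, \emph{Atypical exit events near a repelling equilibrium}, Ann. Probab. \textbf{49} (2021), 1257--1285.

\bibitem{BF} J.~Buckley and N.~Feldheim, \emph{The winding of stationary Gaussian processes}, Probab. Theory Related Fields \textbf{172} (2018), 583--614.

\bibitem{DTJ} R.~Delabays, M.~Tyloo, and P.~Jacquod, \emph{The size of the sync basin revisited}, Chaos \textbf{27} (2017), 103109.

\bibitem{DOPT} A.~De Masi, E.~Orlandi, E.~Presutti, and L.~Triolo, \emph{Glauber evolution with Kac potentials III. Spinodal decomposition}, Nonlinearity \textbf{9} (1996), 53--114.

\bibitem{Gro} P.~Groisman, \emph{The tentacles landscape: geometric properties of high-dimensional basins of attraction}, arXiv:2604.20541 (2026).

\bibitem{GDFZ} P.~Groisman, C.~De Vita, J.~Fern\'andez Bonder, and Y.~Zhang, \emph{Size of the sync basin resolved}, Phys. Rev. E \textbf{112} (2025), L052201.

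\bibitem{HLR} M.~Hairer, K.~L\^e, and T.~Rosati, \emph{The Allen--Cahn equation with generic initial datum}, Probab. Theory Related Fields \textbf{186} (2023), 957--998.

\bibitem{KVM} D.~Kaliuzhnyi-Verbovetskyi and G.~S.~Medvedev, \emph{The semilinear heat equation on sparse random graphs}, SIAM J. Math. Anal. \textbf{49} (2017), 1333--1355. Lemma numbers refer to the 2016 arXiv version.

\bibitem{KST} M.~Kassabov, S.~H.~Strogatz, and A.~Townsend, \emph{Sufficiently dense Kuramoto networks are globally synchronizing}, Chaos \textbf{31} (2021), 073135.

\bibitem{Laing} C.~R.~Laing, \emph{The dynamics of chimera states in heterogeneous Kuramoto networks}, Phys. D \textbf{238} (2009), 1569--1588.

\bibitem{Lee} J.~D.~Lee, I.~Panageas, G.~Piliouras, M.~Simchowitz, M.~I.~Jordan, and B.~Recht, \emph{First-order methods almost always avoid strict saddle points}, Math. Program. \textbf{176} (2019), 311--337.

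\bibitem{LZ} S.~Lepsveridze and S.~Zhang, \emph{Graphs with connectivity $3/4-\varepsilon$ are globally synchronizing}, arXiv:2608.20010 (2026).

\bibitem{Loj} S.~{\L}ojasiewicz, \emph{Sur les trajectoires du gradient d'une fonction analytique}, Seminari di Geometria 1982--1983, Univ. Bologna, 1984, 115--117.

\bibitem{MMS} S.~A.~Marvel, R.~E.~Mirollo, and S.~H.~Strogatz, \emph{Identical phase oscillators with global sinusoidal coupling evolve by M\"obius group action}, Chaos \textbf{19} (2009), 043104.

\bibitem{Mas} P.~Massart, \emph{The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality}, Ann. Probab. \textbf{18} (1990), 1269--1283.

\bibitem{MW} G.~S.~Medvedev and J.~D.~Wright, \emph{Stability of twisted states in the continuum Kuramoto model}, SIAM J. Appl. Dyn. Syst. \textbf{16} (2017), 188--203.

\bibitem{OK} K.~P.~O'Keeffe, \emph{Below 3/4: Kuramoto networks with connectivity 0.717 are globally synchronizing}, arXiv:2612.02130 (2026).

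\bibitem{OA} E.~Ott and T.~M.~Antonsen, \emph{Low dimensional behavior of large systems of globally coupled oscillators}, Chaos \textbf{18} (2008), 037113.

\bibitem{Pol} D.~Pollard, \emph{A User's Guide to Measure Theoretic Probability}, Cambridge University Press, 2002.

\bibitem{WS} S.~Watanabe and S.~H.~Strogatz, \emph{Constants of motion for superconducting Josephson arrays}, Phys. D \textbf{74} (1994), 197--253.

\bibitem{WSG} D.~A.~Wiley, S.~H.~Strogatz, and M.~Girvan, \emph{The size of the sync basin}, Chaos \textbf{16} (2006), 015103.

\bibitem{ZS} Y.~Zhang and S.~H.~Strogatz, \emph{Basins with tentacles}, Phys. Rev. Lett. \textbf{127} (2021), 194101.

\end{thebibliography}
\end{document}
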